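\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Massless $\frac{\lambda}{4!}\,\varphi^{4}$ Model to All Loops\\
in Non-smooth Dirichlet Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the four-dimensional Euclidean
$\frac{\lambda}{4!}\varphi^{4}$ model with Dirichlet boundary
conditions, massless or massive, is renormalized to all orders by the
three constant counterterms of the theory without boundaries. The
boundary need not be flat or smooth. The proof covers the slab, every
convex domain, the interior and exterior of bounded Lipschitz domains,
and a class of fractal boundaries, so that no surface, edge or corner
counterterm is needed in any of them. We bound the Schwinger functions
pointwise up to the boundary, show that they vanish there, and obtain a
rate of convergence in the cutoff whose exponent is sharp in the slab up
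to an arbitrarily small loss. Some assumption on the boundary is
unavoidable: we construct a domain in which no choice of constant bulk
counterterms makes the one-loop two-point function finite.

\vspace{0.34cm}
\noindent PACS number(s): 03.70.+k, 11.10.Gh
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to carry out, at every order of
perturbation theory, the renormalization of the
$\frac{\lambda}{4!}\varphi^{4}$ model confined by Dirichlet walls of
general shape in four-dimensional Euclidean space. We want to know
whether the counterterms depend on the walls.

The question arises in the Casimir effect, in bag models and in the
critical behavior of finite samples. The vacuum fluctuations of a
confined field grow as the inverse square of the distance to the wall.
Inside a Feynman diagram this singularity overlaps with the usual
short-distance ones. Real walls also have curvature, edges and corners,
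and in general neither a momentum representation nor the method of
images is then available.

Symanzik \cite{sy} and Diehl and Dietrich \cite{dd} classified surface
divergences by power counting. Their analysis predicts that, for a
smooth Dirichlet wall, the correlation functions of the field at
interior points need only bulk counterterms. Kennedy and Sint \cite{ks}
returned to the all-order argument for the Schr\"odinger functional.
McAvity and Osborn \cite{mo} treated smooth curved boundaries at two
loops, and Cardy \cite{ca} studied the critical behavior at an edge. For
the slab, Fosco and Svaiter \cite{fo} and Caicedo and Svaiter \cite{cs}
worked at one loop. Aparicio Alcalde, Flores Hidalgo and Svaiter
\cite{afs} extended the analysis of the massless model to two loops,
where they introduced surface counterterms. Their paper is our starting
point.

The closest rigorous results are due to Borji and Kopper, for the
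massive model on a half-space. They first proved renormalizability to
all orders with position-dependent counterterms \cite{bk1}. They then
showed that the Dirichlet theory needs no surface counterterm
\cite{bk2}. The bulk counterterms of \cite{bk2} are those of an
auxiliary theory whose interaction is supported on the half-space, and
they may depend on the distance to the wall. Their relation to the
translation invariant counterterms was left open there, and a recent
paper of Borji \cite{bo} develops tools for that problem. Albert
\cite{al} constructed counterterms to all orders on manifolds with a
cylindrical collar, and Ivanov \cite{iv} computed them in such a
geometry for the three-dimensional model. We know of no all-order proof
that the translation invariant counterterms suffice in four dimensions
for general curved walls, or for walls with general edges and corners.

Here we give such a proof, for any mass $m\geq0$. The only assumptions
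on the domain are two inequalities for its heat kernel, which require no
smoothness. We also obtain pointwise bounds up to the boundary and a
rate of convergence, and we show by an example that the result is false
for arbitrary domains. For the slab it follows that the surface
counterterms of \cite{afs} can be dispensed with, at two loops and at
all higher orders.

We use the flow equation of Polchinski \cite{po}, with an induction of
the kind introduced by Keller, Kopper and Salmhofer \cite{kks} and with
a heat kernel cutoff in position space, as in Kopper and M\"uller
\cite{km}. Smoothing the legs of the effective vertices and measuring
them in integral norms follows Duch \cite{du}. The extraction of local
parts scale by scale goes back to Gallavotti and Nicol\`o \cite{gn}, and
a comparison with a bulk theory is also the strategy of \cite{bk2}. The
new step is the estimate (\ref{key}) below. It shows that subtracting
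the local part computed \emph{without} walls improves the power counting
everywhere, including at a rough wall.

The paper is arranged as follows. In section II we define the domains,
state the result and collect the properties of the heat kernel that we
need. In section III we estimate the subtracted kernels at a single
scale. In section IV we sum over scales at all orders. Section V deals
with the slab and with the counterexample, and section VI gives the
conclusions. Appendix A proves a heat kernel bound and verifies our
assumptions for several classes of domains. We set $\hbar$ and the
renormalization scale equal to one.

\section{Admissible boundaries and some properties of the heat kernel}

Let $\Omega\neq\mathbb{R}^4$ be an open subset of $\mathbb{R}^4$, and
let $d(x)$ be the distance from $x$ to its complement. Let $H=-\Delta$
be the Dirichlet Laplacian of $\Omega$. We write $P_t=e^{-tH}$, and we
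set its kernel $p_t(x,y)$ equal to zero if $x$ or $y$ lies outside
$\Omega$. A superscript $0$ always refers to the theory in
$\mathbb{R}^4$. Thus
\begin{equation}
0\leq p_t(x,y)\leq p^0_t(x,y)=(4\pi t)^{-2}e^{-|x-y|^2/4t}.
\end{equation}
We call $\Omega$ \emph{admissible} if there are $K\geq1$ and
$0<\alpha\leq1$ such that, for all $x\in\Omega$,
\begin{align}
\int p_t(x,y)\,dy&\leq K\bigl(d(x)/\sqrt t\,\bigr)^{\alpha},
&&0<t\leq1,\label{A1}\\
\int_{d(y)\leq\ell}p_t(x,y)\,dy&\leq K\ell^2/t,
&&t>0,\quad\ell\geq1.\label{A2}
\end{align}
The first condition says that a Brownian path which starts near the wall
is likely to be absorbed soon. Thickness conditions of this kind are
familiar from the theory of Hardy's inequality \cite{an}. The second
condition concerns only large distances. We show in appendix A that the
following sets are admissible:
\begin{itemize}
\item every convex domain, with $\alpha=1$ and a universal $K$; this
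includes slabs, half-spaces, rectangular waveguides and boxes;
\item every open set whose boundary stays within a bounded distance of a
two-dimensional plane, and whose complement fills a fixed fraction of
each small ball centered on the boundary; this includes the interior and
exterior of a bounded Lipschitz domain, the static geometries
$\mathbb{R}\times\Omega'$ with $\Omega'$ such a set in $\mathbb{R}^3$,
and the product of $\mathbb{R}^2$ with a Koch snowflake;
\item every finite intersection of admissible sets.
\end{itemize}

Let $\Lambda\geq1$ be the ultraviolet cutoff, let
$\epsilon=1/(3\Lambda^2)$, and let $s\geq\epsilon$ be an infrared
cutoff. The propagator and the bare interaction are
\begin{equation}
G_{\epsilon,s}=\int_{3\epsilon}^{3s}e^{-m^2\tau}P_\tau\,d\tau,\qquad
V^\Lambda(\varphi)=\int_\Omega\bigl(a^\Lambda\varphi^2
+b^\Lambda\varphi H\varphi+g^\Lambda\varphi^4\bigr).\label{bare}
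\end{equation}
Here $a^\Lambda,b^\Lambda=O(\lambda)$ and
$g^\Lambda=\lambda/4!+O(\lambda^2)$ are formal power series in $\lambda$
with constant coefficients. For Dirichlet fields
$\int\varphi H\varphi=\int(\partial\varphi)^2$. For even $k\geq2$, let
$S^{\Lambda,s}_{k,r}(x_1,\dots,x_k)$ be the coefficient of $\lambda^r$
in the connected Schwinger function, external legs included. By property
$(i)$ below it is a finite sum of absolutely convergent Feynman
integrals. For distinct points of $\Omega$ we define
\begin{equation}
D=\max_{i,j}|x_i-x_j|,\qquad
\rho=\min\Bigl(1,\min_{i\neq j}|x_i-x_j|\Bigr),\qquad
\Theta=\sum_{T}\prod_{\{i,j\}\in T}\frac1{|x_i-x_j|},
\end{equation}
where $T$ runs over the trees with vertices $1,\dots,k$. Our main result
is the following.

\medskip
\noindent\textbf{Theorem.} \emph{For each $m\geq0$ there are series
$a^\Lambda,b^\Lambda,g^\Lambda$, fixed by renormalization conditions in
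$\mathbb{R}^4$, such that in every admissible $\Omega$ the limits
$S^\Lambda_{k,r}=\lim_{s\to\infty}S^{\Lambda,s}_{k,r}$ and
$S_{k,r}=\lim_{\Lambda\to\infty}S^\Lambda_{k,r}$ exist at distinct
points, for all $k$ and $r$. For every $0<\gamma<\alpha$ and $\theta>0$,}
\begin{align}
|S^\Lambda_{k,r}|&\leq C\,\frac{\Theta}{D}
\Bigl(\frac{1+D}{\rho}\Bigr)^{\theta}\,
\prod_{i=1}^k\min\Bigl(1,\frac{d(x_i)}{\rho}\Bigr)^{\gamma},
\label{main1}\\
|S^\Lambda_{k,r}-S_{k,r}|&\leq C\,\frac{\Theta}{D}
\Bigl(\frac{1+D}{\rho}\Bigr)^{\theta}(\Lambda\rho)^{-\gamma},
\label{main2}
\end{align}
\emph{where $C$ depends only on $k,r,K,\alpha,\gamma,\theta$. Moreover,
$S^\Lambda_{k,r}-S_{k,r}=O(\Lambda^{-\gamma})$ in $L^1$ of every bounded
subset of $\Omega^k$.}
\medskip

The last statement includes neighborhoods of the boundary and of
coinciding points, so no divergence is concentrated on either.

We now list the properties of the heat kernel on which the proof rests.
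Fix $0<\beta<\alpha$, so that $\beta<1$. For $s>0$ put
\begin{equation}
\bar s=\min(s,1),\qquad
\chi(\ell)=\min\bigl(1,\ell/\sqrt{\bar s}\,\bigr)^{\beta},\qquad
\delta(x)=\min\bigl(d(x),\sqrt s\,\bigr).
\end{equation}
The function $\chi$ is nondecreasing, $\chi(u\ell)\leq u^\beta\chi(\ell)$
for $u\geq1$, and $\chi(\delta(x))=\chi(d(x))$. In $(ii)$--$(iv)$ we take
$s/2\leq\tau\leq s$. The letters $C$ and $c$ denote positive constants
which may change from line to line.

\noindent$(i)$ For any open set and $l=0,1,2$, with universal constants,
\begin{equation}
|\partial_t^lp_t(x,y)|\leq\frac{C}{t^{2+l}}\,e^{-c|x-y|^2/t},\qquad
|\partial_t^l(p_t-p^0_t)(x,y)|\leq\frac{C}{t^{2+l}}\,
e^{-c(|x-y|^2+d(x)^2)/t}.\label{gauss}
\end{equation}
These bounds are of a standard type \cite{da}, and we derive them in
appendix A.

\noindent$(ii)$ If $|h|\leq1$ and $v=P_\tau h$, then
\begin{equation}
|\nabla^lv(x)|\leq C\,\delta(x)^{-l}\chi(\delta(x)),\qquad
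x\in\Omega,\quad l=0,1,2,3.
\end{equation}
Indeed, $P_t1$ decreases with $t$, so Eq.~(\ref{A1}) gives
$|P_th|\leq C\chi(\delta)$ for all $t\geq s/4$. Hence $P_th$ is a
solution of the heat equation bounded by $C\chi(\delta(x))$ in the
cylinder $|y-x|<\delta(x)/2$, $\tau-\delta(x)^2/4<t\leq\tau$. The
interior derivative estimates for the heat equation give the claim.

\noindent$(iii)$ For all $x,y\in\mathbb{R}^4$,
\begin{equation}
\int|p_\tau(x,z)-p_\tau(y,z)|\,dz\leq C\chi(|x-y|).
\end{equation}
We must bound $|v(x)-v(y)|$ for $v$ as in $(ii)$; recall that $v=0$
outside $\Omega$. If $|x-y|\geq\delta(x)/2$, then $\delta(x)$ and
$\delta(y)$ are at most $3|x-y|$, and we use $(ii)$ with $l=0$.
Otherwise $\delta\geq|x-y|$ on the segment from $x$ to $y$. We then use
$(ii)$ with $l=1$ and the fact that $\chi(\ell)/\ell$ decreases.

\noindent$(iv)$ For all $\ell>0$,
\begin{equation}
\int_{\delta(y)\leq\ell}p_\tau(x,y)\,dy\leq C\ell^2/s.
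\end{equation}
This is trivial for $\ell\geq\sqrt s$. For smaller $\ell$ the region is
$d\leq\ell$. Let $A=(2K)^{2/\alpha}$. If $A\ell^2\leq1$,
Eq.~(\ref{A1}) gives $P_{A\ell^2}1\leq1/2$ in this region. Therefore, by
$(i)$,
\begin{equation}
P_\tau1_{\{d\leq\ell\}}\leq2P_\tau(1-P_{A\ell^2}1)
=2(P_\tau1-P_{\tau+A\ell^2}1)\leq CA\ell^2/\tau.\label{layer}
\end{equation}
If $A\ell^2>1$ we apply Eq.~(\ref{A2}) with $\max(\ell,1)\leq\sqrt A\,\ell$
in place of $\ell$.

Properties $(ii)$--$(iv)$ also hold in $\mathbb{R}^4$, with $d=\infty$
and $\delta=\sqrt s$.

\section{Subtracted two and four-point kernels at a single scale}

We attach to the points $x_i$ commuting sources $j_i$ with $j_i^2=0$,
and define the effective interaction by
\begin{equation}
e^{-V_t(\varphi)}=\int d\mu_{\epsilon,t}(\zeta)\,
\exp\Bigl[-V^\Lambda(\varphi+\zeta)
+\sum_ij_i(\varphi+\zeta)(x_i)\Bigr].\label{eff}
\end{equation}
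The integral means Wick's theorem with covariance $G_{\epsilon,t}$,
order by order in $\lambda$. Terms independent of both $\varphi$ and $j$
are dropped. Then $S^{\Lambda,s}_{k,r}$ is the coefficient of
$\lambda^rj_1\cdots j_k$ in $-V_s(0)$.

For a functional $F$ we write $(F\circ P_\tau)(\psi)=F(P_\tau\psi)$, and
we put $W_t=V_t\circ P_t$. Differentiating the lines of each connected
diagram gives Polchinski's equation. Since
$\partial_tG_{\epsilon,t}=3e^{-3m^2t}P_tP_tP_t$, it takes the form
$(\partial_tV_t)\circ P_t=R_t$, where
\begin{equation}
R_t=\frac32\,e^{-3m^2t}\int dy\,dz\;p_t(y,z)
\left[\frac{\delta^2W_t}{\delta\psi(y)\delta\psi(z)}
-\frac{\delta W_t}{\delta\psi(y)}\frac{\delta W_t}{\delta\psi(z)}\right].
\label{R}
\end{equation}
After integration,
\begin{equation}
W_s=V_\epsilon\circ P_s+\int_\epsilon^sR_t\circ P_{s-t}\,dt.\label{flow}
\end{equation}

The part of $W_t$ or $R_t$ which is proportional to
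$\lambda^r\prod_{i\in I}j_i$ and has degree $n$ in $\psi$ is given by a
symmetric kernel $F(y_1,\dots,y_n)$. We say that it has type $(I,n)$.
The number $n+|I|$ is even, and for given $r$ and $I$ only finitely many
$n$ occur. Let ${\rm diam}$ be the diameter of the set formed by
$y_1,\dots,y_n$ and the $x_i$ with $i\in I$. For $\kappa\geq0$ we define
\begin{equation}
\|F\|_{t,\kappa}=
\begin{cases}
\displaystyle\sup_{y_1}\int|F|\,e^{\kappa\,{\rm diam}/\sqrt t}\,
dy_2\cdots dy_n,&I=\emptyset,\\[3mm]
\displaystyle\int|F|\,e^{\kappa\,{\rm diam}/\sqrt t}\,dy_1\cdots dy_n,
&I\neq\emptyset,
\end{cases}\label{norm}
\end{equation}
where all variables range over $\mathbb{R}^4$. When $|I|\leq1$ we
consider $F$ together with its counterpart $F^0$ in $\mathbb{R}^4$,
computed with the same bare constants. The kernel $F^0$ is Euclidean
invariant. We put
\begin{equation}
[F]_{t,\kappa}=\|F\|_{t,\kappa}+\|F^0\|_{t,\kappa}
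+\bigl\|e^{\kappa d(z)/\sqrt t}(F-F^0)\bigr\|_{t,0},\label{pair}
\end{equation}
where the base point is $z=y_1$ if $I=\emptyset$ and $z=x_i$ if
$I=\{i\}$. The last term measures how fast the influence of the wall
decays. By H\"older's inequality, for $0<u<1$,
\begin{equation}
[F]_{t,\kappa}\leq[F]_{t,0}^{1-u}\,[F]_{t,\kappa/u}^{u},\label{interp}
\end{equation}
and the same holds for $\|\cdot\|$.

Let ${\cal A}F$ be obtained by joining two legs of $F$ with a line
$p_t$. Let ${\cal B}(F_1,F_2)$ be obtained by joining a leg of $F_1$ to
a leg of $F_2$ with $p_t$ and symmetrizing. These are the two operations
in Eq.~(\ref{R}). We have
\begin{align}
[F\circ P_\tau]_{s,\kappa}&\leq C[F]_{t,\kappa},
&&t,\tau\leq s,\label{e1}\\
[{\cal A}F]_{t,\kappa}&\leq Ct^{-2}[F]_{t,\kappa},\label{e2}\\
[{\cal B}(F_1,F_2)]_{t,\kappa}&\leq C[F_1]_{t,\kappa}[F_2]_{t,\kappa},
&&I_2=\emptyset,\label{e3}\\
\|{\cal B}(F_1,F_2)\|_{t,\kappa}&\leq
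Ct^{-2}\|F_1\|_{t,\kappa}\|F_2\|_{t,\kappa},
&&I_1,I_2\neq\emptyset.\label{e4}
\end{align}
The first three also hold with $\|\cdot\|$ in place of $[\cdot]$, for
any number of sources.

To check them for $\|\cdot\|$, note that the final diameter is at most
the sum of the diameters of the kernels and the lengths of the lines.
The weight of each line is absorbed by its Gaussian decay. The lines are
integrated in Eqs.~(\ref{e1}) and (\ref{e3}), and are bounded by their
supremum in Eqs.~(\ref{e2}) and (\ref{e4}). For the last term of
Eq.~(\ref{pair}), write the difference between the products in $\Omega$
and in $\mathbb{R}^4$ as a telescoping sum. Each term contains one
difference of kernels or of lines. By Eq.~(\ref{pair}) or
Eq.~(\ref{gauss}), this difference absorbs the weight of $d(z')$, where
$z'$ is its base point or an end of the line. Finally
$d(z)\leq d(z')+|z-z'|$, and the weight of $|z-z'|$ is absorbed by the
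factors which connect $z'$ to $z$.

The power counting exponent of a kernel is
\begin{equation}
\omega=\frac{n-4}2\quad(I=\emptyset),\qquad
\omega=\frac{n-1}2\quad(I\neq\emptyset).
\end{equation}
For $|I|\leq1$ there are three types with $\omega\leq0$. For these, let
$f_0$ be the integral of $F^0$ over the variables integrated in
Eq.~(\ref{norm}). For $n=2$ let also $f_2=\frac18\int|y|^2F^0(0,y)\,dy$.
We define the local part
\begin{equation}
L_tF(\varphi)=
\begin{cases}
f_0\int\varphi^2+(2tf_0-f_2)\int\varphi H\varphi,
&\text{type }(\emptyset,2),\quad\omega=-1,\\
f_0\int\varphi^4,&\text{type }(\emptyset,4),\quad\omega=0,\\
f_0\,\varphi(x_i),&\text{type }(\{i\},1),\quad\omega=0,
\end{cases}
\end{equation}
and $L_tF=0$ for all other types. The same coefficients are used in
$\Omega$ and in $\mathbb{R}^4$. They depend only on $F^0$, and
$|f_0|+|f_2|/t\leq C[F]_{t,1}$. After composition with $P_s$, the four
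local functionals have the kernels $p_{2s}$,
$-\partial_\tau p_\tau|_{\tau=2s}$, $\int dz\prod_lp_s(z,y_l)$ and
$p_s(x_i,\cdot)$. Property $(i)$ therefore gives
\begin{equation}
\Bigl[\Bigl({\textstyle\int}\varphi^2\Bigr)\circ P_s\Bigr]_{s,\kappa}
+s\Bigl[\Bigl({\textstyle\int}\varphi H\varphi\Bigr)\circ P_s\Bigr]_{s,\kappa}
+\Bigl[\Bigl({\textstyle\int}\varphi^4\Bigr)\circ P_s\Bigr]_{s,\kappa}
+\bigl[\varphi(x_i)\circ P_s\bigr]_{s,\kappa}\leq C.\label{loc}
\end{equation}

For $t<s$ we introduce the subtracted kernel and a gain factor,
\begin{equation}
E_{s,t}F=F\circ P_{s-t}-(L_tF)\circ P_s,\qquad
\eta=\chi(\sqrt t\,)=(\bar t/\bar s)^{\beta/2}.
\end{equation}
Note that
\begin{equation}
t/s\leq\eta\leq1,\qquad
\chi(\ell)\leq\eta\,(1+\ell/\sqrt t\,)^\beta.\label{chi}
\end{equation}
The rest of this section proves the following estimate. \emph{If
$|I|\leq1$, then for all $\kappa\geq0$ and $0<\theta<1$ there are
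$\kappa'$ and $C$ such that}
\begin{equation}
[E_{s,t}F]_{s,\kappa}\leq C\,\eta\,(s/t)^{\omega+\theta}\,[F]_{t,\kappa'}.
\label{key}
\end{equation}

Equations (\ref{e1}) and (\ref{loc}) give the crude bound
$[E_{s,t}F]_{s,\kappa}\leq C[F]_{t,\kappa+1}$. This proves
Eq.~(\ref{key}) if $\omega\geq1$ or $s<2t$. In the remaining cases it is
enough to show that
\begin{equation}
\|E_{s,t}F\|_{s,0}\leq C\,\eta\,(s/t)^{\omega}\,[F]_{t,1},\label{key0}
\end{equation}
together with the same bound in $\mathbb{R}^4$. Indeed,
$\eta(s/t)^\omega\geq(t/s)^2$, so Eq.~(\ref{interp}) with $u=\theta/2$
and the crude bound then give Eq.~(\ref{key}). The proof in
$\mathbb{R}^4$ is the special case $d=\infty$, $F=F^0$ of the proof in
$\Omega$.

We normalize $[F]_{t,1}=1$ and write $Q=P_{s-t}$, with kernel $q$. Since
$s\geq2t$, properties $(ii)$--$(iv)$ apply to $Q$. By $(i)$, the norm of
$Q-P_s$ as an operator on $L^\infty$ is at most $Ct/s\leq C\eta$.

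We begin with the type $(\{i\},1)$. Let $x=x_i$, $|h|\leq1$ and $v=Qh$.
Then
\begin{equation}
(E_{s,t}F)(h)=\int F(y)\bigl(v(y)-v(x)\bigr)dy+v(x)\int(F-F^0)
+f_0\,(Qh-P_sh)(x).
\end{equation}
The first term is at most $C\eta$ by $(iii)$ and Eq.~(\ref{chi}). The
second is at most $C\chi(d(x))e^{-d(x)/\sqrt t}\leq C\eta$ by $(ii)$.
The third is at most $C\eta$ as well, and Eq.~(\ref{key0}) follows.

Next we consider the four-point kernel. The kernel of $F\circ Q$ is
$\int F(z_1,\dots,z_4)\prod_lq(z_l,y_l)\,dz_l$. We replace $q(z_l,y_l)$
by $q(z_1,y_l)$ for $l=2,3,4$ in turn. By $(iii)$ each replacement
changes the kernel in norm by at most
\begin{equation}
C\sup_{y_1}\int dz_1\,q(z_1,y_1)\int|F|\,\chi(|z_l-z_1|)\,dz_2dz_3dz_4
\leq C\eta.
\end{equation}
We are left with $\int f(z)\prod_lq(z,y_l)\,dz$, where
$f(z)=\int F(z,z_2,z_3,z_4)\,dz_2dz_3dz_4$. Here
$|f(z)-f_0|\leq e^{-d(z)/\sqrt t}$, while
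$\int q(z,y_2)\,dy_2\leq C\chi(d(z))$. Hence replacing $f$ by $f_0$
costs at most $C\eta$. So does replacing each $q$ by $p_s$. The result
is $(L_tF)\circ P_s$, and Eq.~(\ref{key0}) holds for this type.

The two-point kernel is the delicate case, because we must gain the
factor $\eta\,t/s$. We regard $F$ as an integral operator, so that
$\|\cdot\|_{s,0}$ is the operator norm on $L^\infty$. With $v=Qh$ and
$|h|\leq1$, define in $\Omega$
\begin{equation}
w=Fv-(f_0+f_2\Delta)v.
\end{equation}
We claim that
\begin{equation}
|w(x)|\leq C\eta\,\bigl(1+\delta(x)/\sqrt t\,\bigr)^{\beta-3}.\label{w}
\end{equation}
Write $\delta=\delta(x)$. By $(ii)$, $|v(y)|\leq C\chi(\delta+|x-y|)$
for every $y\in\mathbb{R}^4$.

In the layer $\delta\leq\sqrt t$ no cancellation is needed. There
Eq.~(\ref{chi}) gives $|Fv(x)|+|f_0v(x)|\leq C\eta$. Since $\Delta v$ is
a time derivative of $P_\tau h$, property $(i)$ gives
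$|f_2\Delta v|\leq Ct/s\leq C\eta$.

For $\delta>\sqrt t$, let $T_x$ be the second order Taylor polynomial of
$v$ at $x$. Then
\begin{equation}
|v(y)-T_x(y)|\leq C\chi(\delta)\,|x-y|^3/\delta^3,\qquad
y\in\mathbb{R}^4.\label{taylor}
\end{equation}
For $|x-y|<\delta/2$ this is Taylor's formula combined with $(ii)$. For
$|x-y|\geq\delta/2$ it holds for $v(y)$ and for each term of $T_x(y)$
separately. Euclidean invariance gives
$\int F^0(x,y)T_x(y)\,dy=(f_0+f_2\Delta)v(x)$, so that
\begin{equation}
w(x)=\int(F-F^0)(x,y)\,v(y)\,dy+\int F^0(x,y)\bigl(v(y)-T_x(y)\bigr)dy.
\end{equation}
In the first integral $|v(y)|\leq C\chi(\delta)(1+|x-y|/\sqrt t\,)$. By
the Cauchy--Schwarz inequality this integral is at most
$C\chi(\delta)e^{-\delta/(2\sqrt t)}$. By Eq.~(\ref{taylor}) the second
is at most $C\chi(\delta)(\sqrt t/\delta)^3$. Since
$\chi(\delta)\leq\eta(\delta/\sqrt t\,)^\beta$, Eq.~(\ref{w}) follows.

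The missing factor $t/s$ comes from the second leg. We divide $\Omega$
into dyadic layers and use $(iv)$:
\begin{equation}
|Qw|\leq C\eta\sum_{l\geq0}2^{l(\beta-3)}\,Q1_{\{\delta\leq2^l\sqrt t\}}
\leq C\eta\,\frac ts\sum_{l\geq0}2^{l(\beta-1)}\leq C\eta\,\frac ts.
\end{equation}
Finally, the operator with kernel $E_{s,t}F$ sends $h$ to
\begin{equation}
Qw+f_0\bigl(P_{2s-2t}-P_{2s}-2tHP_{2s}\bigr)h
-f_2H\bigl(P_{2s-2t}-P_{2s}\bigr)h.
\end{equation}
By $(i)$ with $l=2$, the last two terms are at most
$Ct^2/s^2\leq C\eta\,t/s$. This proves Eq.~(\ref{key0}) for the last
type, and with it Eq.~(\ref{key}).

\section{The Schwinger functions at any number of loops}

Adding and subtracting the local parts in Eq.~(\ref{flow}), we obtain
\begin{equation}
W_s=U_s\circ P_s+\int_\epsilon^sE_{s,t}R_t\,dt,\label{flow2}
\end{equation}
where
\begin{equation}
U_s=V_\epsilon+\int_\epsilon^sL_tR_t\,dt
=\int\bigl(a_s\varphi^2+b_s\varphi H\varphi+g_s\varphi^4\bigr)
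+Z_s\sum_ij_i\varphi(x_i).
\end{equation}
At $s=\epsilon$ the first three coefficients are the bare constants, and
$Z_\epsilon=-1$. We fix the bare constants by the conditions
\begin{equation}
g_1=\frac{\lambda}{4!},\qquad b_1=0,\qquad\lim_{s\to\infty}a_s=0.
\label{rc}
\end{equation}
Since $L_t$ uses only kernels of the theory in $\mathbb{R}^4$, these
conditions do not involve $\Omega$.

We argue by induction on increasing $r+|I|$ and, for fixed $r$ and $I$,
on decreasing $n$. There is no kernel with $r+|I|=0$. Hence each kernel
of $R_t$ is a finite linear combination of terms ${\cal A}$ and
${\cal B}$ built from earlier kernels of $W_t$. In this ordering the
order $r$ part of $g^\Lambda$ first enters the kernel of type
$(\emptyset,4)$ and order $r$. Those of $a^\Lambda$ and $b^\Lambda$ first
enter the kernel of type $(\emptyset,2)$. They enter additively, so
Eq.~(\ref{rc}) determines them at these steps.

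We write $\langle t\rangle=\max(t,1/t)$. A prime denotes a second
cutoff $\epsilon'<\epsilon$. Each inductive statement is made for all
$\kappa\geq0$, all $\theta>0$ and all $0<\gamma<\alpha$, with a constant
depending on these numbers. At each step we may therefore take $\theta$
small, choose $\beta\in(\gamma,\alpha)$, and rename a multiple of
$\theta$ as $\theta$. We will use the elementary bound
\begin{equation}
\int_0^s\Bigl(\frac{\bar t}{\bar s}\Bigr)^{u}
\Bigl(\frac st\Bigr)^{\theta}\langle t\rangle^{\theta}\,\frac{dt}t
\leq C\langle s\rangle^{2\theta},\qquad u>2\theta,\label{int}
\end{equation}
which follows by splitting the integral at $t=\bar s$.

\subsection{Kernels with at most one source}

We show that, for $|I|\leq1$ and $t\geq\epsilon$,
\begin{align}
[W_t]_{t,\kappa}&\leq Ct^\omega\langle t\rangle^\theta,\label{b1}\\
[W_t-W'_t]_{t,\kappa}&\leq Ct^\omega\langle t\rangle^\theta\,e_t,
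&e_t&=(\epsilon/\bar t\,)^{\gamma/2},\label{b2}\\
\|W_t\|_{t,\kappa}&\leq Ct^\omega\langle t\rangle^\theta\,\sigma_t,
&\sigma_t&=(d(x_i)^2/\bar t\,)^{\gamma/2},\quad I=\{i\}.\label{b3}
\end{align}

We start with Eq.~(\ref{b1}). In a term ${\cal A}$ the earlier kernel
has exponent $\omega+1$. In a term ${\cal B}$ the two exponents add up
to $\omega-1$. Thus Eqs.~(\ref{e2}) and (\ref{e3}) give
\begin{equation}
[R_t]_{t,\kappa}\leq Ct^{\omega-1}\langle t\rangle^\theta.\label{bR}
\end{equation}
By Eqs.~(\ref{key}) and (\ref{int}), the integral in Eq.~(\ref{flow2})
satisfies the bound (\ref{b1}). Equation (\ref{bR}) also gives
$t|\dot a_t|+|\dot b_t|+|\dot g_t|\leq C\langle t\rangle^\theta/t$ at the
order considered. In particular $\dot a_t$ is integrable at infinity, so
the last condition in Eq.~(\ref{rc}) can be imposed. Integrating from
the points specified in Eq.~(\ref{rc}), we find
\begin{equation}
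s|a_s|+|b_s|+|g_s|\leq C\langle s\rangle^\theta.\label{run}
\end{equation}

No counterterm is available for $Z_s$, and none is needed. Gaussian
integration by parts in Eq.~(\ref{eff}) shows that the coefficient of
$j_i$ in $V_s$ is
\begin{equation}
-\varphi(x_i)+\int G_{\epsilon,s}(x_i,y)\,
\frac{\delta V_s}{\delta\varphi(y)}\Big|_{j=0}\,dy.
\end{equation}
We take the part linear in $\varphi$, in $\mathbb{R}^4$, at zero
momentum. There the subtracted kernels of types $(\emptyset,2)$ and
$(\{i\},1)$ vanish, and $P^0_s$ acts as the identity. Therefore
\begin{equation}
Z_s=-1+2a_s\int_{3\epsilon}^{3s}e^{-m^2\tau}d\tau,\label{Z}
\end{equation}
and $|Z_s|\leq C\langle s\rangle^\theta$ at each order. With
Eq.~(\ref{loc}), these estimates bound $U_s\circ P_s$ and prove
Eq.~(\ref{b1}).

For Eq.~(\ref{b2}) we set $R_t=0$ for $t<\epsilon$. Then
\begin{equation}
[R_t-R'_t]_{t,\kappa}\leq Ct^{\omega-1}\langle t\rangle^\theta e_t,
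\qquad t\geq\epsilon'.
\end{equation}
For $t\geq\epsilon$ this follows from the induction hypothesis, since
${\cal A}$ is linear and ${\cal B}$ is bilinear. For $t<\epsilon$ it
follows from Eq.~(\ref{bR}), since $e_t\geq1$. The map $E_{s,t}$ is
linear and independent of the cutoff, and
$\eta e_t=e_s(\bar t/\bar s)^{(\beta-\gamma)/2}$. Hence
Eqs.~(\ref{key}) and (\ref{int}) bound the difference of the integrals
in Eq.~(\ref{flow2}) as required. Both theories satisfy Eq.~(\ref{rc}),
and $e_t\leq e_s$ if $t\geq s$ or if $t$ lies between $s$ and $1$. The
differences of $a_s$, $b_s$ and $g_s$ therefore obey Eq.~(\ref{run})
with an extra factor $e_s$. By Eq.~(\ref{Z}) and $\epsilon/s\leq e_s$,
also $|Z_s-Z'_s|\leq C\langle s\rangle^\theta e_s$. This proves
Eq.~(\ref{b2}).

It suffices to prove Eq.~(\ref{b3}) for $\kappa=0$. Interpolation with
Eq.~(\ref{b1}) then gives every $\kappa$, at the price of an arbitrarily
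small decrease of $\gamma$. Put $d=d(x_i)$. Each term of $R_t$ contains
exactly one kernel with a source, so
$\|R_t\|_{t,\kappa}\leq Ct^{\omega-1}\langle t\rangle^\theta\sigma_t$.
Moreover $\eta\sigma_t=\sigma_s(\bar t/\bar s)^{(\beta-\gamma)/2}$. For
$n\geq3$ we have $t^\omega\leq\eta s^\omega$, and the claim follows from
Eqs.~(\ref{flow}), (\ref{e1}) and (\ref{int}).

For $n=1$ the local term has norm
$|Z_s|P_s1(x_i)\leq C\langle s\rangle^\theta\sigma_s$. By
Eq.~(\ref{int}) it remains to check that
\begin{equation}
\|E_{s,t}R_t\|_{s,0}\leq C\eta\,\sigma_t\,(s/t)^\theta
\langle t\rangle^\theta/t.
\end{equation}
If $\bar t\leq d^2$, then $\sigma_t\geq1$ and this is Eq.~(\ref{key}).
If $\bar t>d^2$, we bound the two terms of $E_{s,t}R_t$ separately.
Property $(ii)$ and Eq.~(\ref{chi}) give
$P_{s-t}1(y)\leq C\eta(1+|y-x_i|/\sqrt t\,)$, a bound which is trivial
for $s<2t$. Thus the first term is at most $C\eta\|R_t\|_{t,1}$. The
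second is at most $C\chi(d)\langle t\rangle^\theta/t$, and
$\chi(d)=\eta(d^2/\bar t\,)^{\beta/2}\leq\eta\sigma_t$. This proves
Eq.~(\ref{b3}).

\subsection{Kernels with several sources}

For $|I|\geq2$ no subtraction is required, because the separation of the
sources acts as an ultraviolet cutoff. Let $D_I$ and $\Theta_I$ be
defined like $D$ and $\Theta$ from the points $x_i$ with $i\in I$, and
let $\Theta_{\{i\}}=1$. Put
\begin{equation}
X_I=\prod_{i\in I}\min\bigl(1,d(x_i)/\rho\bigr)^\gamma.
\end{equation}
We show that
\begin{align}
\|R_t\|_{t,\kappa}&\leq C\,\Theta_IX_I\,t^{(n-3)/2}
\bigl(\langle t\rangle/\rho\bigr)^\theta e^{-D_I/\sqrt t},
&&n\geq0,\label{c1}\\
\|W_t\|_{t,\kappa}&\leq C\,\Theta_IX_I\,t^{(n-1)/2}
\bigl(\langle t\rangle/\rho\bigr)^\theta,&&n\geq1.\label{c2}
\end{align}
We show at the same time that $R_t-R'_t$ and $W_t-W'_t$ obey these
bounds with $(\sqrt\epsilon/\rho)^\gamma$ in place of $X_I$. Kernels of
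$W_t$ with $n=0$ do not occur in Eq.~(\ref{R}).

By Eqs.~(\ref{e2}) and (\ref{e3}), the term ${\cal A}$ and the terms
${\cal B}$ with a source-free factor carry the power $t^{(n-3)/2}$. By
Eq.~(\ref{e4}), a term ${\cal B}$ which splits $I$ into nonempty sets
$I_1$ and $I_2$ has an additional $t^{-1/2}$. Joining two trees by a
fixed edge, of length at most $D_I$, we see that
\begin{equation}
\Theta_{I_1}\Theta_{I_2}\,t^{-1/2}\leq\Theta_I\,D_I/\sqrt t.
\end{equation}
Factors with at most one source are estimated by
Eqs.~(\ref{b1})--(\ref{b3}). Since $\rho/\sqrt{\bar t}\leq1+D_I/\sqrt t$,
\begin{equation}
\min(1,\sigma_t)\leq X_{\{i\}}\bigl(1+D_I/\sqrt t\,\bigr),\qquad
e_t\leq(\sqrt\epsilon/\rho)^\gamma\bigl(1+D_I/\sqrt t\,\bigr).
\end{equation}
For the difference at $t<\epsilon$ we again use $1\leq e_t$. We obtain
Eq.~(\ref{c1}) and its version for differences, for every $\kappa$, with
$(1+D_I/\sqrt t\,)^3$ in place of the exponential. Because
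${\rm diam}\geq D_I$, we have
$\|F\|_{t,\kappa}\leq e^{-2D_I/\sqrt t}\|F\|_{t,\kappa+2}$, and this
supplies the exponential.

Now $V_\epsilon$ has no term with two or more sources, so
Eqs.~(\ref{flow}) and (\ref{e1}) give
$\|W_s\|_{s,\kappa}\leq C\int_0^s\|R_t\|_{t,\kappa}\,dt$. For $n\geq2$
the integral converges at zero and gives Eq.~(\ref{c2}). For $n=1$ we
first use $e^{-D_I/\sqrt t}\leq C(t/\rho^2)^{2\theta}$. Differences are
integrated in the same way, and the induction is complete.

Finally we take $I=\{1,\dots,k\}$ and $n=0$. Then
$S^{\Lambda,s}_{k,r}=-\int_\epsilon^sR_t\,dt$, and for $\theta<1/2$
\begin{equation}
\int_0^\infty t^{-3/2}\langle t\rangle^\theta e^{-D/\sqrt t}\,dt
\leq\frac CD\,\langle D\rangle^{2\theta}
\leq\frac CD\Bigl(\frac{1+D}\rho\Bigr)^{2\theta}.
\end{equation}
Hence the limit $s\to\infty$ exists, also for $m=0$, and satisfies
Eq.~(\ref{main1}). The bound on differences shows that
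$S^\Lambda_{k,r}$ is a Cauchy family and gives Eq.~(\ref{main2}). The
function $\Theta$ is locally in $L^3$, as one sees by integrating each
tree from its leaves. For $\gamma+\theta\leq1$ the function
$D^{-1}\rho^{-\gamma-\theta}\leq\rho^{-2}$ is locally in $L^{3/2}$.
H\"older's inequality then gives the statement in $L^1$, and the theorem
is proved.

\section{The slab, with and without perforations}

In this section $m=0$ and $G_\Lambda=G_{\epsilon,\infty}$. We first
consider the slab $0<x_4<L$ of \cite{afs}. It is convex, so the theorem
holds for every $\gamma<1$, uniformly in $L$.

The surface counterterm of \cite{afs} arises in the two-loop diagram in
which a tadpole at $x$ is joined by two lines to the vertex $x'$
carrying the external legs. There the free kernel, proportional to
$|x-x'|^{-4}$, is subtracted for all $x$. This kernel does not vanish
when $x$ reaches a plate, and its product with the tadpole, of size
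$d(x)^{-2}$, is not integrable. The counterterm $g^\Lambda\varphi^4$
subtracts only at $x=x'$. At that point the tadpole is multiplied by two
external legs, which together vanish like $d(x')^2$. This explains why
no surface term appears in Eq.~(\ref{bare}).

The exponential decay of the free propagator persists at all orders.
For $\nu<\pi/L$ and $\rho\geq\rho_0>0$,
\begin{equation}
|S^\Lambda_{k,r}|\leq C(k,r,L,\nu,\rho_0)\,e^{-\nu D}.\label{cluster}
\end{equation}
To see this, write $G_{1,s}=P_1\Gamma P_1$ with
$\Gamma=\int_1^{3s-2}P_\tau d\tau$. Then $S^{\Lambda,s}_{k,r}$ is a
finite sum of connected diagrams with vertices $W_1$ and lines $\Gamma$.
For $\tau\geq1$ the mode expansion gives
$p_\tau(x,y)\leq C\exp(-\pi^2\tau/L^2-|x-y|^2/4\tau)$, and hence
$\Gamma(x,y)\leq Ce^{-\nu|x-y|}$ uniformly in $s$. By section IV the
norms $\|W_1\|_{1,\nu}$ are bounded. In each diagram, $D$ is at most the
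sum of the diameters of the vertices and the lengths of the lines. We
choose a spanning forest in which each tree contains exactly one vertex
with sources, integrate from the leaves, and bound the other weighted
lines by their supremum. Using a slightly larger $\nu$ for the lines, we
obtain Eq.~(\ref{cluster}).

The exponent in Eq.~(\ref{main2}) cannot exceed one. At first order the
two-point kernel of $R^0_t$ is a multiple of $p^0_{2t}$, for which
$f_2=2tf_0$. Thus Eq.~(\ref{rc}) gives $b^\Lambda=0$ and
$a^\Lambda=-\frac\lambda4G^0_\Lambda(z,z)$ at this order, and
\begin{equation}
S^\Lambda_{2,1}(x,y)=\frac12\int G_\Lambda(x,z)\,h_\Lambda(z)\,
G_\Lambda(z,y)\,dz,\qquad
h_\Lambda(z)=\int_{\Lambda^{-2}}^\infty(p^0_\tau-p_\tau)(z,z)\,d\tau.
\label{one}
\end{equation}
All factors are nonnegative and increase with $\Lambda$. Comparison with
a half-space gives
$(p^0_\tau-p_\tau)(z,z)\geq(4\pi\tau)^{-2}e^{-z_4^2/\tau}$, so
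$h_\infty-h_\Lambda\geq c\Lambda^2$ for $z_4<1/\Lambda$. For fixed $x$
and $y$, both propagators are at least $cz_4$ near a given point of the
plate, by Hopf's lemma at $\Lambda=1$. Therefore
$S_{2,1}-S^\Lambda_{2,1}\geq c/\Lambda$ for large $\Lambda$.

We now show that condition (\ref{A1}) cannot simply be dropped.
\emph{There is a connected open subset of the slab in which no choice of
the constants $a^\Lambda$ and $b^\Lambda$ keeps the first order
two-point function bounded as a distribution.} The construction is a
version of the crushed ice of Rauch and Taylor \cite{rt}.

Let $B$ be a closed ball in the slab with center $o$, and let $f\geq0$
be a nonzero test function in the slab supported outside $B$. Let $u$ be
the solution of $-\Delta u=f$ given by the Dirichlet Green function of
the slab. Then $u\leq M$ everywhere and $u\geq u_0>0$ on $B$. Choose
disjoint closed cubes $Q_n\subset B\setminus\{o\}$, $n\geq1$, of side
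$L_n$, shrinking to $o$. Divide $Q_n$ into $N_n^4$ cells of side
$\ell_n=L_n/N_n$. At the center of each cell remove a closed ball of
radius $r_n$, where
\begin{equation}
r_n=\xi\,2^{-n}\ell_n/N_n,\qquad\log N_n\geq4^n/L_n^2,
\end{equation}
and $\xi>0$ is small. Remove also the point $o$. The remaining set
$\Omega$ is open and connected, and $N_n^4r_n^2=\xi^24^{-n}L_n^2$.

Label the balls by $j$, with centers $z_j$ and radii $r_{(j)}$. A
Brownian path from $z$ hits one of them with probability at most
$\Phi(z)=\sum_jr_{(j)}^2/|z-z_j|^2$, and it almost surely misses $o$.
Hence the Green function of $\Omega$ satisfies $G_\infty f\geq u-M\Phi$.
Let $z$ lie in the shell $r_n/\xi<|z-z_j|<\ell_n/2$ around a ball in
$Q_n$. That ball contributes at most $\xi^2$ to $\Phi(z)$. Every other
center in any cube $Q_l$ is at a distance at least $\ell_l/2$ from $z$.
Together, the centers in $Q_l$ therefore contribute at most
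\begin{equation}
9\,r_l^2\,\ell_l^{-4}\int_{Q_l}|z-y|^{-2}dy\leq C\xi^24^{-l}.
\end{equation}
For small $\xi$ it follows that $G_\infty f\geq u_0/2$ on all the
shells, which are disjoint. Comparison with the exterior of a single
ball, whose Green function is given by Kelvin's image, yields
$h_\infty(z)\geq r_n^2/(4\pi^2|z-z_j|^4)$. The integral of this bound
over the shell is at least $\frac12r_n^2\log N_n$. By monotone
convergence,
\begin{equation}
\lim_{\Lambda\to\infty}\int h_\Lambda\,(G_\Lambda f)^2\geq
\frac{u_0^2\,\xi^2}8\sum_n4^{-n}L_n^2\log N_n=\infty.\label{div}
\end{equation}

Other constants do not help. If the first order counterterms are changed
by $\lambda\tilde a$ and $\lambda\tilde b$, which may depend on
$\Lambda$, the first order two-point function tested twice with a
function $J$ becomes
\begin{equation}
\frac12\int h_\Lambda(G_\Lambda J)^2-2\tilde a\int(G_\Lambda J)^2
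-2\tilde b\int|\nabla G_\Lambda J|^2.\label{gen}
\end{equation}
Suppose this is bounded for every test function. Take $J=-\Delta v$ with
$v\in C_c^\infty(\Omega)$, so that $G_\Lambda J=P_{\Lambda^{-2}}v$. By
$(i)$, $h_\Lambda\leq C\min(\Lambda^2,d^{-2})$, and $P_{\Lambda^{-2}}v$
has Gaussian decay away from the support of $v$. The first term is
therefore bounded. The other two integrals tend to $\int v^2$ and
$\int|\nabla v|^2$. Using two functions $v$ for which the ratio of these
limits is different, we find that $\tilde a$ and $\tilde b$ are bounded.
Since $H\geq\pi^2/L^2$, the last two terms of Eq.~(\ref{gen}) are then
bounded for $J=f$ too. This contradicts Eq.~(\ref{div}).

\section{Conclusions}

We have shown that the mass, wave function and coupling counterterms of
the $\frac{\lambda}{4!}\varphi^4$ model in $\mathbb{R}^4$ make all its
connected Schwinger functions finite, at every order, in every
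admissible Dirichlet domain. The renormalized functions are integrable
up to the boundary and vanish on it. The two-loop analysis of the slab
in \cite{afs} is thereby extended to all orders, without surface
counterterms, and to walls with curvature, edges, corners or fractal
structure.

The reason is visible in the two-point kernel. At the scale $\sqrt t$
the bulk subtraction fails in a layer of width $\sqrt t$ along the wall.
Seen from a larger scale $s$, one Dirichlet leg gives this layer the
weight $t/s$, which compensates the quadratic divergence. The other leg
supplies a further small power, which makes the sum over short scales
converge. Both facts depend only on how efficiently the wall absorbs
Brownian paths. For the perforated slab of section V the absorption is
not uniform, and the conclusion fails already at one loop.

Our statements hold order by order in $\lambda$. They do not cover the
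vacuum energy, operators placed on the wall such as the normal
derivative of the field, or Neumann and Robin conditions. All of these
require surface renormalization even for a plane \cite{sy,dd,bk2}. We
also do not claim that admissibility is necessary, and the exact class
of domains in which the bulk counterterms suffice remains to be
determined.

\appendix
\section{}

We first derive property $(i)$. Let $B_t$ be Brownian motion with
generator $\Delta$, and let $T$ be its exit time from $\Omega$. Hunt's
formula \cite{cz} states that
\begin{equation}
(p^0_t-p_t)(x,y)=\mathbb{E}_y\bigl[p^0_{t-T}(B_T,x);\,T<t\bigr].
\end{equation}
Here $|B_T-x|\geq d(x)$, and $\tau^{-2}e^{-d^2/4\tau}$ increases for
$\tau\leq d^2/8$. Hence $p^0_t-p_t\leq Ct^{-2}e^{-d(x)^2/4t}$ when
$d(x)^2\geq8t$, and the same bound is trivial otherwise. Its geometric
mean with $p^0_t-p_t\leq p^0_t$ is the second bound of
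Eq.~(\ref{gauss}) for $l=0$.

By the spectral theorem $p_\tau(x,y)$ is analytic for
${\rm Re}\,\tau>0$, and
$|p_\tau(x,y)|^2\leq p_{{\rm Re}\,\tau}(x,x)\,p_{{\rm Re}\,\tau}(y,y)$.
Thus $p^0_\tau-p_\tau$ is bounded by $Ct^{-2}$ in the disc
$|\tau-t|\leq t/2$, and it obeys the bound just proved on the real
diameter. We apply the maximum principle to the logarithm of its modulus
in each half-disc. The harmonic measure of the diameter is bounded below
for $|\tau-t|\leq t/4$, so the Gaussian bound extends to this smaller
disc with a smaller $c$. Cauchy's formula gives the time derivatives.
The first bound of Eq.~(\ref{gauss}) follows from the second and the
explicit form of $p^0_t$.

We turn to the examples of section II. If $\Omega$ is convex and
$x\in\Omega$, then $\Omega$ lies in a half-space whose boundary is at
distance $d(x)$ from $x$. Hence $P_t1(x)\leq d(x)/\sqrt{\pi t}$ for all
$t>0$. This gives Eq.~(\ref{A1}). It also makes the computation
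(\ref{layer}) valid for every $\ell$, which gives Eq.~(\ref{A2}).

Suppose next that the complement of $\Omega$ fills a fixed fraction of
each ball of radius $\ell\leq\ell_0$ centered on the boundary. If
$d(x)\leq\ell\leq\ell_0$, a path from $x$ lies outside $\Omega$ at time
$\ell^2$ with probability at least some $2c_0>0$. Choose $M$ so large
that it moves a distance $M\ell$ by that time with probability at most
$c_0$. Then it moves a distance $M\ell$ before leaving $\Omega$ with
probability at most $1-c_0$. If it does so, it reaches a point where
$d\leq(M+1)\ell$. We iterate with the strong Markov property, taking
$\ell=d(x),(M+1)d(x),\dots$. The probability of moving a distance
$R\leq\ell_0$ before leaving $\Omega$ is then at most
$C(d(x)/R)^{\alpha_0}$ for some $\alpha_0>0$. A path which survives
until time $t$ has either done this or is within $R$ of $x$ at time $t$.
Therefore
\begin{equation}
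P_t1(x)\leq C\bigl(d(x)/R\bigr)^{\alpha_0}+CR^4/t^2.
\end{equation}
For $d(x)\leq\sqrt t\leq\ell_0$ the choice $R^2=d(x)\sqrt t$ gives
Eq.~(\ref{A1}) with $\alpha=\min(1,\alpha_0/2)$. The case $d(x)>\sqrt t$
is trivial. Times $\ell_0^2<t\leq1$ are covered by increasing $K$, since
$P_t1$ decreases with $t$.

If the boundary lies within a distance $R_0$ of a two-dimensional plane,
the points of $\Omega$ with $d\leq\ell$ lie within $R_0+\ell$ of that
plane. The integral of $p^0_t$ over this region is at most
$(R_0+\ell)^2/4t$, which gives Eq.~(\ref{A2}).

Finally, for $\Omega=\Omega_1\cap\Omega_2$ we have $d=\min(d_1,d_2)$,
and the heat kernel of $\Omega$ is bounded by that of each $\Omega_i$.
Both conditions therefore pass to the intersection, with the smaller of
the two exponents.

\begin{thebibliography}{50}

\bibitem{sy} K. Symanzik, Nucl. Phys. {\bf B190}, 1 (1981).
\bibitem{dd} H. W. Diehl and S. Dietrich, Z. Phys. {\bf B42}, 65 (1981).
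\bibitem{ks} A. D. Kennedy and S. Sint, PoS (LATTICE 2015) 274.
\bibitem{mo} D. M. McAvity and H. Osborn, Nucl. Phys. {\bf B394}, 728
(1993), arXiv:cond-mat/9206009.
\bibitem{ca} J. L. Cardy, J. Phys. {\bf A16}, 3617 (1983).
\bibitem{fo} C. D. Fosco and N. F. Svaiter, J. Math. Phys. {\bf 42},
5185 (2001).
\bibitem{cs} M. Caicedo and N. F. Svaiter, J. Math. Phys. {\bf 45}, 179
(2004).
\bibitem{afs} M. Aparicio Alcalde, G. Flores Hidalgo and N. F. Svaiter,
J. Math. Phys. {\bf 47}, 052303 (2006), arXiv:hep-th/0512100.
\bibitem{bk1} M. Borji and C. Kopper, {\em Perturbative renormalization
of $\phi^4_4$ theory on the half space $\mathbb{R}^+\times\mathbb{R}^3$
with flow equations}, arXiv:2204.04326.
\bibitem{bk2} M. Borji and C. Kopper, {\em The surface counter-terms of
the $\phi^4_4$ theory on the half space
$\mathbb{R}^+\times\mathbb{R}^3$}, arXiv:2305.18862.
\bibitem{bo} M. Borji, {\em Position-space renormalization and
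half-space truncations in $\phi^4_4$}, arXiv:2606.23650.
\bibitem{al} B. I. Albert, {\em Heat kernel renormalization on manifolds
with boundary}, arXiv:1609.02220.
\bibitem{iv} A. V. Ivanov, {\em Renormalization, cutoff, and gluing for
a quartic model with boundary}, arXiv:2608.23069.
\bibitem{po} J. Polchinski, Nucl. Phys. {\bf B231}, 269 (1984).
\bibitem{kks} G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta
{\bf 65}, 32 (1992).
\bibitem{km} C. Kopper and V. F. M\"uller, Commun. Math. Phys.
{\bf 275}, 331 (2007), arXiv:math-ph/0609089.
\bibitem{du} P. Duch, {\em Flow equation approach to singular stochastic
PDEs}, arXiv:2109.11380.
\bibitem{gn} G. Gallavotti and F. Nicol\`o, Commun. Math. Phys.
{\bf 100}, 545 (1985).
\bibitem{an} A. Ancona, J. London Math. Soc. {\bf 34}, 274 (1986).
\bibitem{da} E. B. Davies, {\em Heat Kernels and Spectral Theory},
Cambridge University Press, Cambridge (1989).
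\bibitem{rt} J. Rauch and M. Taylor, J. Funct. Anal. {\bf 18}, 27
(1975).
\bibitem{cz} K. L. Chung and Z. Zhao, {\em From Brownian Motion to
Schr\"odinger's Equation}, Springer, Berlin (1995).

\end{thebibliography}
\end{document}
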